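\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PV}{\mathscr{P}_V}
\newcommand{\Pp}{\mathscr{P}_p}
\newcommand{\W}{\mathcal{W}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Law}{\mathrm{Law}}

\title{A short proof of the mean field limit of\\ Stein variational gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu, Lu and Nolen on the Wasserstein stability, and hence the large particle limit, of Stein variational gradient descent. We read the mean field PDE as one ordinary differential equation for a random vector, whose right side is Lipschitz on sublevel sets of the potential energy. Completing a square shows that this energy grows at most linearly in time. These two facts give both stability and global well-posedness, under fewer assumptions and with a constant that is no longer doubly exponential in time. We also deduce convergence to equilibrium without any regularity theory for the PDE.
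\end{abstract}

\section{Introduction}

Let $K:\R^d\to\R$ be a positive definite kernel and $V:\R^d\to\R$ a potential. The subject of this paper is the system of particles $x_1,\dots,x_N\in\R^d$ moving according to
\begin{equation}\label{eq:ps}
\dot x_i=\frac1N\sum_{j=1}^N G(x_i,x_j),\qquad G(x,y):=-\nabla K(x-y)-K(x-y)\nabla V(y).
\end{equation}
For large $N$, the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{x_i(t)}$ is described by the nonlocal transport equation
\begin{equation}\label{eq:pde}
\partial_t\rho+\nabla\cdot(\rho\,U[\rho])=0,\qquad U[\rho](x):=\int_{\R^d}G(x,y)\,\rho(dy).
\end{equation}
Since $U[\rho]=-K*(\nabla\rho+\rho\nabla V)$, the probability density $\rho_\infty=e^{-V}/Z$ is a steady state whenever $Z=\int e^{-V}dx$ is finite.

Lu, Lu and Nolen \cite{LLN} made the passage from \eqref{eq:ps} to \eqref{eq:pde} rigorous. Their main theorem is a Wasserstein stability estimate for weak solutions of \eqref{eq:pde}, and our purpose is to prove it more simply. The same method yields the two theorems that accompany it in \cite{LLN}, on well-posedness and on convergence to $\rho_\infty$, so we prove these too.

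\subsection{Motivation}

The system \eqref{eq:ps} is the continuous time form of Stein variational gradient descent (SVGD), the method of Liu and Wang \cite{LW} for approximating $\rho_\infty$ without computing $Z$. The classical mean field theory does not apply to it directly, because the factor $\nabla V(y)$ prevents $G$ from being globally Lipschitz.

For a random vector $X$ in $\R^d$, put $m(X)=\E[1+V(X)]$ and $F(X)=U[\Law X](X)$. We study the single equation
\begin{equation}\label{eq:ode}
\dot X_t=F(X_t).
\end{equation}
Let $q$ be the exponent in the growth condition on $V$ (Assumption \ref{ass:V}) and $p$ its conjugate. Our proof rests on two inequalities, neither of which involves time:
\begin{align*}
\|F(X)-F(Y)\|_{L^r}&\le 2L\big(m(X)+m(Y)\big)^{1/q}\|X-Y\|_{L^r}\qquad (p\le r\le\infty),\\
\E[\nabla V(X)\cdot F(X)]&\le-\tfrac14\Delta K(0).
\end{align*}
The second says that $m(X_t)$ grows at most linearly. The first then lets us treat \eqref{eq:ode} as a Lipschitz ODE. Continuous dependence on the data in $L^p$ is the stability theorem, and the Picard--Lindel\"of theorem in the supremum norm gives existence. On a sample space of $N$ points, \eqref{eq:ode} is the particle system.

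\subsection{Relevant Literature}

Comparing two mean field flows along a coupling of their initial data is the method of Dobrushin \cite{Dob}; see also \cite{Gol,Szn}. The proof in \cite{LLN} adapts it to \eqref{eq:pde} in three stages. A nonlinear characteristic flow is built by a contraction argument, using an additional growth condition on $V$. The potential energy is bounded by Gr\"onwall's lemma. Finally, a regularization of the $p$-th power of the distance between two flows is differentiated and estimated term by term. The same scheme is followed in \cite{HBSL} for a regularized flow. When the velocity is globally Lipschitz, as in \cite{WZ}, the difficulty described above is absent.

From \cite{Dob,LLN} we keep the coupling, the use of H\"older's inequality with exponents $p$ and $q$, and the idea that positive definiteness controls the energy. We do without the separate contraction estimate, the additional growth condition, the Gr\"onwall argument for the energy, the regularization, and the separate treatment of the particles. Lifting measures to random variables is a standard device, associated with Lions \cite{Car}; see \cite{CLOS} for its use in multi-agent dynamics.

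The stability constant in \cite{LLN} is doubly exponential in time, and it is used in that form in \cite{CS} and, for bounded kernels, in \cite{BBK}. Ours is $\exp(CT^{1+1/q})$ for $T\ge1$. Improvements of this kind have precedents. The growth of the mean potential is controlled in \cite{BBG} for the discrete time algorithm. In \cite{BBK}, linear moment bounds give an exponential improvement of the $\W_2$ estimate for kernels with a bilinear part.

The entropy identity behind the long time limit is due to Liu \cite{Liu}. The argument in \cite{LLN} relies on propagation of weighted Sobolev regularity, and it infers from the integrability of the entropy dissipation that the dissipation tends to zero. Korba et al.\ \cite{KSALG} pointed out that this inference needs justification, and supplied one when $\nabla^2V$ is bounded and first moments stay bounded. We need neither regularity nor decay of the dissipation. We show only that the velocity tends to zero at each fixed point, by an argument of the type known as Barbalat's lemma. The final Fourier step is that of \cite{LLN}.

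\subsection{Plan of the Paper}

Section \ref{sec:pre} contains the hypotheses and the theorems. In Section \ref{sec:wp} we prove the two inequalities and relate \eqref{eq:ode} to \eqref{eq:pde}. Section \ref{sec:stab} proves the stability estimate, and Section \ref{sec:long} treats the limit $t\to\infty$.

\section{Preliminaries and Main Results}\label{sec:pre}

\subsection{Assumptions and Notation}

The following two assumptions are in force throughout.

\begin{assumption}\label{ass:K}
$K\in C^2(\R^d)$ is even, and $\sum_{i,j}K(x_i-x_j)c_ic_j\ge0$ for all finite families $x_i\in\R^d$, $c_i\in\R$.
\end{assumption}

\begin{assumption}\label{ass:V}
$V\in C^2(\R^d)$ is nonnegative, and there are $q\in(1,\infty)$ and $C_V>0$ such that, for all $x,y\in\R^d$ and $\theta\in[0,1]$,
\[
|\nabla V(x)|^q\le C_V(1+V(x)),\qquad |\nabla^2V(\theta x+(1-\theta)y)|^q\le C_V(1+V(x)+V(y)).
\]
\end{assumption}

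These are weaker than the assumptions of \cite{LLN}, which also require $K\in C^4$, $V\in C^\infty$, $V\to\infty$ at infinity, and a further growth condition called (A3) there.

Let $p=q/(q-1)$. The gradient of $(1+V)^{1/p}$ is bounded by $c:=C_V^{1/q}$, so
\begin{equation}\label{eq:shift}
1+V(x+h)\le(1+c|h|)^p\,(1+V(x)).
\end{equation}
In particular $V$, $\nabla V$ and $\nabla^2V$ grow at most polynomially.

By Bochner's theorem \cite[\S1.4.3]{Rud}, there is a finite nonnegative measure $\Lambda$ with
\begin{equation}\label{eq:boch}
K(x)=\int_{\R^d}e^{i\xi\cdot x}\,\Lambda(d\xi).
\end{equation}
Fatou's lemma, applied to $h^{-2}(K(0)-K(he_j))$ as $h\to0$, shows that $\Lambda$ has a finite second moment. Thus \eqref{eq:boch} may be differentiated twice, and the constants
\[
\kappa:=\frac14\int|\xi|^2\Lambda(d\xi)=-\frac14\Delta K(0),\qquad
L:=(1+c)\big(\|K\|_\infty+\|\nabla K\|_\infty+\|\nabla^2K\|_\infty\big)
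\]
are finite.

We write $\PV$ and $\Pp$ for the sets of Borel probability measures on $\R^d$ for which, respectively,
\[
\|\mu\|_{\PV}:=\int(1+V)\,d\mu\qquad\text{and}\qquad\|\mu\|_{\Pp}:=\int|x|^p\,d\mu
\]
are finite. A random vector is a measurable map from a probability space $\Omega$ to $\R^d$, and $\|X\|_r$ is its $L^r(\Omega)$ norm. For $1\le r\le\infty$, the Wasserstein distance $\W_r(\mu,\nu)\in[0,\infty]$ is the infimum of $\|X-Y\|_r$ over all pairs with laws $\mu$ and $\nu$. Weak convergence of measures is tested against bounded continuous functions.

As in \cite{LLN}, a \emph{weak solution} of \eqref{eq:pde} with initial condition $\nu$ is a weakly continuous curve $(\rho_t)_{t\ge0}$ of probability measures such that $\|\rho_t\|_{\PV}$ is locally bounded in $t$ and, with $v_t=U[\rho_t]$,
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int(\partial_t\phi+v_t\cdot\nabla\phi)\,d\rho_t\,dt+\int\phi(0,\cdot)\,d\nu=0
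\quad\text{for all }\phi\in C_c^\infty([0,\infty)\times\R^d).
\end{equation}

We use no result from \cite{LLN}. Besides Bochner's theorem, we quote two textbook facts.
\begin{itemize}
\item[(P)] \emph{Picard--Lindel\"of} \cite[Chapter 6, Theorem 1.4]{Paz}. Let $B$ be a Banach space and let $f:B\to B$ be Lipschitz on bounded sets. Then $\dot u=f(u)$, $u_0=0$, has a unique maximal $C^1$ solution on an interval $[0,T^*)$. If $T^*<\infty$, this solution is unbounded.
\item[(T)] \emph{Linear transport} \cite[Proposition 8.1.8]{AGS}. Let $v_t(x)$ be a given continuous vector field that is bounded and Lipschitz in $x$, locally uniformly in $t$, and let $\Phi_t$ be its flow. Then every weakly continuous curve of probability measures satisfying \eqref{eq:weak} is given by $\rho_t=(\Phi_t)_\#\nu$.
\end{itemize}

\subsection{Main Results}

We begin with well-posedness, which corresponds to Theorem 2.4 and Proposition 2.5 of \cite{LLN}.

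\begin{theorem}\label{thm:wp}
Each $\nu\in\PV$ is the initial condition of exactly one weak solution $\rho$ of \eqref{eq:pde}. For $0\le s\le t$ it satisfies
\begin{equation}\label{eq:wp}
\|\rho_t\|_{\PV}\le\|\nu\|_{\PV}+\kappa t,\qquad
\W_\infty(\rho_s,\rho_t)\le L\big(\|\nu\|_{\PV}+\kappa t\big)^{1/q}(t-s).
\end{equation}
The system \eqref{eq:ps} has a unique global solution for every initial configuration, and $\mu_t^N$ is a weak solution of \eqref{eq:pde}.
\end{theorem}

By the second bound and \eqref{eq:shift}, $\|\rho_t\|_{\PV}$ is continuous in $t$. Likewise, any moment that is finite initially is continuous in $t$ and grows at most polynomially.

Next comes the main theorem. Its last assertion is \cite[Theorem 2.7]{LLN}.

\begin{theorem}\label{thm:stab}
Let $\mu_{1,t}$ and $\mu_{2,t}$ be weak solutions of \eqref{eq:pde} with initial conditions $\nu_1,\nu_2\in\PV$. For $T>0$, put $M=\|\nu_1\|_{\PV}+\|\nu_2\|_{\PV}+2\kappa T$. Then for every $r\in[p,\infty]$,
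\begin{equation}\label{eq:stab}
\sup_{t\in[0,T]}\W_r(\mu_{1,t},\mu_{2,t})\le\exp\big(2LM^{1/q}T\big)\,\W_r(\nu_1,\nu_2).
\end{equation}
In particular, if $\|\nu_i\|_{\Pp}\le R$ for $i=1,2$, then
\[
\sup_{t\in[0,T]}\W_p(\mu_{1,t},\mu_{2,t})\le C\,\W_p(\nu_1,\nu_2),
\]
where $C$ depends only on $K,V,R,p$ and $T$.
\end{theorem}

The mean field limit is the case $\mu_{1,t}=\mu^N_t$. If $\nu\in\Pp$ and $\W_p(\mu_0^N,\nu)\to0$, then $\W_p(\mu^N_t,\rho_t)\to0$ uniformly on bounded time intervals.

The last theorem concerns large times. For $\mu=f\rho_\infty$ we write $\KL(\mu\,\|\,\rho_\infty)=\int\log f\,d\mu$, and we set $\KL(\mu\,\|\,\rho_\infty)=\infty$ if $\mu$ has no density.

\begin{theorem}\label{thm:long}
Suppose in addition that $e^{-V}$ is integrable, and that $K$ is a Schwartz function whose Fourier transform has no zeros. If $\nu\in\PV$ and $\KL(\nu\,\|\,\rho_\infty)<\infty$, then the weak solution starting from $\nu$ converges weakly to $\rho_\infty$ as $t\to\infty$.
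\end{theorem}

This contains \cite[Theorem 2.8]{LLN}. There $K=K_{1/2}*K_{1/2}$ for a Schwartz function $K_{1/2}$ with positive Fourier transform, and the initial density must also lie in $H^2$ and in a weighted $W^{1,1}$ space. Propagation of such regularity \cite[Proposition 2.6]{LLN} is not needed here, and we do not reprove it.

\section{Well-posedness of the PDE and the particle system}\label{sec:wp}

\subsection{Estimates on the velocity field}

For a random vector $X$ with $m(X)=\E[1+V(X)]<\infty$, write $U_X(x)=\E\,G(x,X)$. Thus $U_X=U[\Law X]$ and $F(X)=U_X(X)$.

\begin{lemma}\label{lem:key}
Let $X,Y$ be random vectors on one probability space, with $m(X),m(Y)<\infty$. For all $x,x'\in\R^d$,
\begin{align}
|U_X(x)|&\le L\,m(X)^{1/q},\label{eq:bdd}\\
|U_X(x)-U_Y(x')|&\le L\big(m(X)+m(Y)\big)^{1/q}\big(|x-x'|+\|X-Y\|_p\big),\label{eq:lip}\\
\E[\nabla V(X)\cdot U_X(X)]&\le\kappa.\label{eq:en}
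\end{align}
\end{lemma}

\begin{proof}
The functions $K$ and $\nabla K$ are bounded and Lipschitz. By Assumption \ref{ass:V}, with $w=(1+V(y)+V(y'))^{1/q}\ge1$, we have $|\nabla V(y)|\le cw$ and $|\nabla V(y)-\nabla V(y')|\le cw|y-y'|$. Hence
\begin{equation}\label{eq:G}
|G(x,y)|\le L(1+V(y))^{1/q},\qquad |G(x,y)-G(x',y')|\le Lw\,\big(|x-x'|+|y-y'|\big).
\end{equation}
Substituting $y=X$, $y'=Y$ and applying H\"older's inequality gives \eqref{eq:bdd} and \eqref{eq:lip}.

For \eqref{eq:en}, put $a(\xi)=\E[e^{-i\xi\cdot X}\nabla V(X)]$ and $b(\xi)=i\xi\,\E[e^{-i\xi\cdot X}]$. By \eqref{eq:boch} and Fubini's theorem,
\begin{equation}\label{eq:four}
U_X(x)=-\int e^{i\xi\cdot x}(a+b)\,d\Lambda,\qquad
\E[\nabla V(X)\cdot U_X(X)]=-\int\bar a\cdot(a+b)\,d\Lambda .
\end{equation}
The last expression is real, and $-\mathrm{Re}\,\bar a\cdot(a+b)=\frac14|b|^2-|a+\frac12b|^2\le\frac14|\xi|^2$.
\end{proof}

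\subsection{The equation for a random vector}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:ode} on $[0,T)$, where $T\le\infty$, is a family of random vectors $X_t$ such that $m(X_t)$ is locally bounded in $t$ and every path $t\mapsto X_t(\omega)$ is $C^1$ with $\dot X_t(\omega)=U_{X_t}(X_t(\omega))$.
\end{definition}

\begin{lemma}\label{lem:lift}
\textup{(i)} Every solution of \eqref{eq:ode} satisfies $m(X_t)\le m(X_0)+\kappa t$.

\textup{(ii)} Let $\rho$ be a weak solution of \eqref{eq:pde} with initial condition $\nu$, and let $X_0$ have law $\nu$. Then $v_t=U[\rho_t]$ has a flow $\Phi_t$, and $X_t=\Phi_t(X_0)$ is a solution of \eqref{eq:ode} with $\Law X_t=\rho_t$.
\end{lemma}

\begin{proof}
(i) Take expectations in $V(X_t)=V(X_0)+\int_0^t\nabla V(X_s)\cdot U_{X_s}(X_s)\,ds$ and use \eqref{eq:en}. Fubini's theorem applies because, by \eqref{eq:bdd}, the integrand has $L^1(\Omega)$ norm at most $cL\,m(X_s)^{2/q}$.

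(ii) By \eqref{eq:bdd}, and \eqref{eq:lip} with $Y=X$, the field $v_t$ is bounded and Lipschitz in $x$, locally uniformly in $t$. It is also continuous in $t$. Indeed, the continuous function $G(x,\cdot)$ is bounded in $L^q(\rho_t)$ by \eqref{eq:G}, locally uniformly in $t$, and so is uniformly integrable. Now (T) gives $\Law X_t=\rho_t$, and therefore $\dot X_t=v_t(X_t)=U_{X_t}(X_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Take $X_0$ with law $\nu$, and let $B$ be the Banach space of bounded measurable maps $\Omega\to\R^d$ with the supremum norm. By \eqref{eq:shift}, $m(X_0+u)$ is bounded when $u$ ranges over a bounded subset of $B$. So by \eqref{eq:bdd} and \eqref{eq:lip}, the map $u\mapsto F(X_0+u)$ sends $B$ to $B$ and is Lipschitz on bounded sets. Then (P) provides a solution $X_t=X_0+u_t$ of \eqref{eq:ode} on $[0,T^*)$. Lemma \ref{lem:lift}(i) and \eqref{eq:bdd} give
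\[
m(X_t)\le\|\nu\|_{\PV}+\kappa t,\qquad |\dot X_t|\le L\big(\|\nu\|_{\PV}+\kappa t\big)^{1/q}.
\]
Hence $T^*=\infty$, and $\rho_t=\Law X_t$ satisfies \eqref{eq:wp}. Integrating $\frac{d}{dt}\phi(t,X_t)$ over $[0,\infty)\times\Omega$ gives \eqref{eq:weak}.

For $\Omega=\{1,\dots,N\}$ with the uniform measure, \eqref{eq:ode} is \eqref{eq:ps} and $\Law X_t=\mu_t^N$. This proves the assertions about the particles. Uniqueness of weak solutions is the case $\nu_1=\nu_2$ of Theorem \ref{thm:stab}, whose proof uses only the two lemmas above.
\end{proof}

\section{Stability estimate}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume $\W_r(\nu_1,\nu_2)<\infty$. Let $(X_0,Y_0)$ be any coupling of $\nu_1$ and $\nu_2$ with $\|X_0-Y_0\|_r<\infty$. Lemma \ref{lem:lift} gives solutions $X_t,Y_t$ of \eqref{eq:ode}, with laws $\mu_{1,t},\mu_{2,t}$, such that $m(X_t)+m(Y_t)\le M$ on $[0,T]$. Their velocities are bounded, so $D(t)=\|X_t-Y_t\|_r$ is finite and continuous. By \eqref{eq:lip} and $p\le r$,
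\[
|X_t-Y_t|\le|X_0-Y_0|+LM^{1/q}\int_0^t\big(|X_s-Y_s|+D(s)\big)\,ds .
\]
Taking $L^r$ norms yields $D(t)\le D(0)+2LM^{1/q}\int_0^tD(s)\,ds$. By Gr\"onwall's lemma,
\[
\W_r(\mu_{1,t},\mu_{2,t})\le D(t)\le\exp\big(2LM^{1/q}t\big)\,\|X_0-Y_0\|_r .
\]
The infimum over couplings gives \eqref{eq:stab}. Finally, if $\|\nu_i\|_{\Pp}\le R$, then \eqref{eq:shift} with $x=0$ gives $\|\nu_i\|_{\PV}\le(1+V(0))(1+cR^{1/p})^p$. This proves the last assertion.
\end{proof}

\section{Long time behavior}\label{sec:long}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $v_t$, $\Phi_t$ and $X_t$ be as in Lemma \ref{lem:lift}(ii), and put $H=\KL(\nu\,\|\,\rho_\infty)$.

\smallskip
\noindent\textbf{Step 1 (entropy along trajectories).} The argument in Lemma \ref{lem:lift}(ii), applied to $\nabla_xG$, shows that $\nabla v_t(x)$ is continuous in $(t,x)$ and bounded on bounded time intervals. So $\Phi_t$ is a $C^1$ diffeomorphism, and Liouville's formula gives $\log\det\nabla\Phi_t=\int_0^t(\nabla\cdot v_s)\circ\Phi_s\,ds$. By a change of variables, $\rho_t=f_t\rho_\infty$ with
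\[
\log f_t(X_t)=\log f_0(X_0)+\int_0^t(\nabla V\cdot v_s-\nabla\cdot v_s)(X_s)\,ds\qquad\text{almost surely}.
\]
All terms on the right are integrable. Let $a_s,b_s$ be the functions $a,b$ in \eqref{eq:four} for $X=X_s$. The first formula in \eqref{eq:four} gives $\E[(\nabla\cdot v_s)(X_s)]=\int\bar b_s\cdot(a_s+b_s)\,d\Lambda$. Together with the second formula, this yields
\[
\KL(\rho_t\,\|\,\rho_\infty)=H-\int_0^t\!\!\int|a_s+b_s|^2\,d\Lambda\,ds .
\]
The left side is nonnegative. Also $\|v_s\|_\infty^2\le K(0)\int|a_s+b_s|^2d\Lambda$, by \eqref{eq:four} and the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{eq:ent}
\KL(\rho_t\,\|\,\rho_\infty)\le H,\qquad\int_0^\infty\|v_t\|_\infty^2\,dt\le K(0)H .
\end{equation}

\smallskip
\noindent\textbf{Step 2 (the velocity tends to zero pointwise).} Fix $x$. Since $K$ is a Schwartz function and $\nabla V,\nabla^2V$ grow at most polynomially, $G(x,\cdot)$ is a bounded $C^1$ function with bounded gradient. Hence $h(t):=v_t(x)=\E\,G(x,X_t)$ is $C^1$, and $|h(t)|+|h'(t)|\le C_x\|v_t\|_\infty$. By \eqref{eq:ent}, both $|h|^2$ and its derivative are integrable on $(0,\infty)$. Thus $v_t(x)\to0$ as $t\to\infty$.

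\smallskip
\noindent\textbf{Step 3 (identification of the limit).} Since $f\log f\ge-1$, the first bound in \eqref{eq:ent} gives $\int\max(\log f_t,0)\,d\rho_t\le H+1$. Splitting a Borel set $A$ according to whether $f_t\le\lambda$, we obtain
\[
\rho_t(A)\le\lambda\rho_\infty(A)+\frac{H+1}{\log\lambda}\qquad\text{for all }\lambda>1 .
\]
So the family $(\rho_t)$ is tight, and it suffices to show that every weak limit point $\bar\rho$ as $t\to\infty$ equals $\rho_\infty$.

As $G(x,\cdot)$ is bounded and continuous, Step 2 gives $\int G(x,y)\,\bar\rho(dy)=0$ for every $x$. This says that $K*S=0$, where $S$ is the tempered distribution $\nabla\bar\rho+\bar\rho\nabla V$. Then $\hat K\hat S=0$. Since $\hat K$ has no zeros, $\hat S$ vanishes on $C_c^\infty$, and so $S=0$. It follows that $\nabla(e^V\bar\rho)=0$, so $\bar\rho$ is a multiple of $e^{-V}dx$. Being a probability measure, it is $\rho_\infty$.
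\end{proof}

\end{document}
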